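\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\demand}{demand}
\DeclareMathOperator{\load}{load}
\DeclareMathOperator{\price}{price}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sep}{sep}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LP}{\mathrm{LP}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{A Quasipolynomial $(2+\eps)$-Approximation for\\ Vertex Sparsest Cut in Minor-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the vertex sparsest cut problem, we delete vertices of a graph so as to minimize the ratio of their cost to the demand they separate. The demands are arbitrary, and the usual problem with edge costs is a special case. Cohen-Addad, Gupta, Klein, and Li (2021) gave a randomized quasipolynomial-time $(2+\eps)$-approximation for edge costs in planar graphs.

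We obtain the same ratio for vertex costs, in every graph excluding $K_r$ as a minor, with a deterministic algorithm. The running time is quasipolynomial even for polylogarithmic $r$. The main ingredient is an elementary separator lemma for graphs with lengths on their vertices. We also show that the theorem does not extend to graphs excluding an induced minor: assuming the Unique Games Conjecture, no ratio below $5/2$ is achievable on all such classes.
\end{abstract}

\section{Introduction}

An instance of \emph{vertex sparsest cut} consists of a graph $G=(V,E)$ on $n$ vertices, a cost $\cost(v)\ge0$ for each vertex, and a demand $\demand(s,t)\geq 0$ for each unordered pair of distinct vertices. The demands are not all zero. A set $X\subseteq V$ \emph{separates} $\{s,t\}$ if every $s$--$t$ path contains a vertex of $X$, possibly $s$ or $t$. Write $\cost(X)$ for the total cost of $X$ and $\demand(X)$ for the total demand it separates. Their ratio is the \emph{sparsity} of $X$, and we seek a set attaining
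\[
  \Phi^*:=\min_{X:\ \demand(X)>0}\ \frac{\cost(X)}{\demand(X)} .
\]
Non-uniform sparsest cut with costs on the edges reduces to this problem by subdividing the edges (Proposition~\ref{prop:edges}).

For edge costs in planar graphs, Cohen-Addad, Gupta, Klein, and Li~\cite{CGKL21} gave a randomized $(2+\eps)$-approximation running in time $n^{\log^2 n/\mathrm{poly}(\eps)}$. Their algorithm searches for a single cycle in the planar dual, and they asked whether the result extends to minor-free graphs. Much less has been published about vertex costs. With general demands the vertex flow-cut gap is $O(\log n)$~\cite{LR99,FHL08}, and the constant bounds for planar graphs in~\cite{LMM15,KLR19} require the terminals to lie on few faces. Our main result handles vertex costs and excluded minors together.

\begin{theorem}[Main Theorem]\label{thm:main}
There is a deterministic algorithm that, given $\eps\in(0,1]$, $r\ge4$, and an instance of vertex sparsest cut on a $K_r$-minor-free graph, finds a set of sparsity at most $(2+\eps)\Phi^*$. Up to a factor polynomial in the input length, its running time is
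\[
  \exp\!\Big(O\big(r^4\sqrt{\log r}\cdot \eps^{-2}\log(2/\eps)\cdot\log^3 n\big)\Big).
\]
\end{theorem}

For fixed $r$ the time is $n^{O(\eps^{-2}\log(2/\eps)\log^2n)}$, so the main theorem of~\cite{CGKL21} is the special case of edge costs and planar graphs. Assuming the Unique Games Conjecture (UGC), the constant $2$ is the best that can hold for all $r$: ratio $2-\eps$ is NP-hard to achieve already for edge costs and treewidth depending only on $\eps$~\cite{GTW13}.

With vertex costs, one would hope for more. Costs of zero and infinity simulate vertex deletions and edge contractions, so the natural setting is a class closed under these two operations, that is, under \emph{induced minors}. The strongest form of Theorem~\ref{thm:main} would give ratio $2+\eps$ on every class that excludes an induced minor. Under the UGC this is false, unless NP has quasipolynomial-time algorithms.

\begin{theorem}\label{thm:hard}
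Assume the UGC. For every $\eps>0$ there is a $t$ such that vertex sparsest cut is NP-hard to approximate within $5/2-\eps$ on graphs with no $K_{t,t}$ induced minor.
\end{theorem}

We do not obtain polynomial running time, or a ratio below $2$ for planar graphs.

\subsection{Related Work}

\emph{Edge Costs.} Rao~\cite{Rao99} gave an $O(\sqrt{\log n})$-approximation for planar graphs by metric embedding. A recent preprint~\cite{OAI26} shows that planar metrics embed into $L_1$ with constant distortion, so the edge-capacitated flow-cut gap of planar graphs is bounded. We do not use this result.

\emph{Bounded Treewidth.} Chlamt\'a\v{c}, Krauthgamer, and Raghavendra~\cite{CKR10} obtained a constant ratio from a Sherali--Adams relaxation, and Gupta, Talwar, and Witmer~\cite{GTW13} improved the ratio to $2$. Our linear program and its top-down rounding follow~\cite{GTW13}, as do those of~\cite{CGKL21}.

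\emph{Low-Treewidth Embeddings.} Cohen-Addad, Le, Pilipczuk, and Pilipczuk~\cite{CLPP23} embed minor-free metrics into graphs of polylogarithmic treewidth with expected distortion $1+\eps$. Le~\cite{Le26} reduced the treewidth to $O_r(\eps^{-1}\log n)$. These are the closest earlier results to our structure theorem. For edge costs and fixed $r$ they could serve in its place, so we regard the treatment of vertex costs as the main contribution here.

Three devices that we use appear in~\cite{Le26} for edge lengths: placing portals near every ball of large volume, normalizing distances by the distance to the portals, and applying the minimax principle. Both papers reach minor-free graphs through the Robertson--Seymour structure theorem. We instead adapt the separator arguments of Alon, Seymour, and Thomas~\cite{AST90} and Plotkin, Rao, and Smith~\cite{PRS94}. Our passage from lengths to congestion follows R\"acke~\cite{Rac08}, with the step sizes of Garg and K\"onemann~\cite{GK07}.

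\subsection{Techniques}

The algorithm works directly in $G$ and has four steps.

\begin{enumerate}
\item \emph{Portals and Links.} We split the edge set recursively into two balanced parts. At each split, polylogarithmically many vertices become \emph{portals}. Every other vertex that occurs in both parts is \emph{linked} to a portal by a path.

\item \emph{Short Links.} For any lengths on the vertices, we find a split whose links have a cost-weighted length that is only a small fraction of the \emph{volume} $\sum_v\cost(v)\ell(v)$.

\item \emph{Reweighting.} Repeating the construction with updated lengths gives a short list of decompositions. For one of them, the links that meet the optimal set belong to vertices of total cost at most $\eps$ times its own.

\item \emph{The Linear Program.} We color the components left by a solution, and sample the colors of the portals from the top of the decomposition down. The two parts of each split are sampled independently, which loses a factor of $2$ in the demand. A vertex whose copies disagree is deleted, and this extra cost is charged to the links.
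\end{enumerate}

\subsubsection*{A Separator Lemma for Vertex Lengths}

A long edge can be cut near one end, at a price proportional to the distance from that end to a portal. A long vertex cannot: duplicating it costs at least its whole length. Hence we must count the full volume of all neighbors of a ball as part of the ball's volume. A vertex can be a neighbor of many disjoint balls, so the usual packing bound on the number of portals fails. We recover it from the sparsity of minor-free graphs (Lemma~\ref{lem:portals}). Once the portals are chosen, every short path can be cheaply cut out of the graph, which is what the argument of~\cite{AST90} needs.

\section{Notation and Preliminaries}

Graphs are simple and all input numbers are rational. For a vertex set $S$, let $N(S)$ be the set of vertices outside $S$ with a neighbor in $S$. Functions on vertices are extended to sets and paths by summation. The next two statements are proved in \S\ref{app}.

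\begin{lemma}\label{lem:prep}
It suffices to prove Theorem~\ref{thm:main} when all costs are positive, $G$ has no isolated vertex, and $\Phi^*>0$.
\end{lemma}

\begin{proposition}\label{prop:edges}
In an instance of non-uniform sparsest cut with edge costs, from any edge set $F$ whose removal separates demand $D>0$ one can find a cut of sparsity at most $\cost(F)/D$. Moreover, for $r\ge4$, an approximation algorithm for vertex sparsest cut in $K_r$-minor-free graphs yields one with the same ratio for edge costs.
\end{proposition}

\paragraph{Labelings.}
Fix $q:=\lceil1/\eps\rceil+1$. A \emph{labeling} of a vertex set assigns to each vertex either a \emph{color} in $\{1,\dots,q\}$ or the symbol $*$. For labels $i,j$, let $\sep(i,j)=0$ if $i$ and $j$ are the same color, and $\sep(i,j)=1$ otherwise. In particular, $\sep(*,*)=1$.

A labeling $\varphi$ of $V$ is \emph{proper} if no edge has two different colors at its ends. In that case, every $u$--$v$ path $Q$ satisfies
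\begin{equation}\label{eq:path}
  \sep(\varphi(u),\varphi(v))\le|Q\cap\varphi^{-1}(*)| .
\end{equation}
So $\varphi^{-1}(*)$ separates every pair $\{u,v\}$ with $\sep(\varphi(u),\varphi(v))=1$.

Conversely, let $X^*$ be an optimal set. Label it $*$, and give each component of $G-X^*$ an independent uniformly random color. By averaging, some proper labeling $\varphi^*$ with $(\varphi^*)^{-1}(*)=X^*$ has
\begin{equation}\label{eq:colors}
 \Delta^*:=\sum_{\{s,t\}}\demand(s,t)\sep(\varphi^*(s),\varphi^*(t))
 \ \ge\ \Big(1-\frac1q\Big)\demand(X^*)\ \ge\ \frac{\demand(X^*)}{1+\eps}.
\end{equation}

\paragraph{Vertex lengths.}
Given positive lengths $\ell(v)$, let $d(u,v)$ be the least length of a $u$--$v$ path, \emph{counting both ends}. Thus $d(v,v)=\ell(v)$, and $d$ satisfies the triangle inequality. Define $\vol(v):=\cost(v)\ell(v)$. For $R\ge0$, let
\[
  B(v,R):=\{u: d(v,u)\le R\},\qquad B^+(v,R):=\{u: d(v,u)-\ell(u)\le R\}.
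\]
If $R<\ell(v)$, then $B(v,R)=\emptyset$ and $B^+(v,R)=\{v\}$. Otherwise $B(v,R)$ is connected and $B^+(v,R)=B(v,R)\cup N(B(v,R))$.

\paragraph{Sparsity of minor-free graphs.}
We use the following theorem of Kostochka~\cite{Kos84} and Thomason~\cite{Tho84}.

\begin{theorem}\label{thm:sparse}
There is an integer $a=a(r)=O(r\sqrt{\log r})$ such that every nonempty $K_r$-minor-free graph has a vertex of degree at most $a$. Consequently, every such graph has an orientation with all out-degrees at most $a$.
\end{theorem}

\section{Hierarchical Decompositions}

\subsection{Definitions}

\begin{definition}[Decomposition]
A \emph{decomposition} of $G$ is a rooted binary tree with the following data.
\begin{itemize}
\item Each node $p$ has a nonempty edge set $E_p$, forming a subgraph $G_p$ with vertex set $V_p$. The root has all of $E$, the two children of $p$ partition $E_p$, and each leaf has one edge.
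\item Each node $p$ has a set $T_p\subseteq V_p$ of \emph{portals}. The \emph{history} $H_p$ is the union of the portal sets of $p$ and its ancestors. For each leaf $p$ we require $V_p\subseteq H_p$.
\item If $p$ has children $p',p''$, let $X_p:=(V_{p'}\cap V_{p''})\setminus H_p$. Each $v\in X_p$ has a \emph{link} $Q_{p,v}$, which is a path in $G$ from $v$ to a portal $t_p(v)\in T_p$.
\end{itemize}
\end{definition}

\begin{definition}[Width and Load]
The \emph{width} of a decomposition is $\max_p|H_p|$. The \emph{load} of a vertex $u$ is
\[
  \load(u):=\sum_p\ \sum_{v\in X_p:\ u\in Q_{p,v}}\cost(v).
\]
\end{definition}

\subsection{Constructing a Decomposition}

Each split comes from the following lemma, which we prove in \S\ref{sec:separate} and \S\ref{sec:remaining}.

\begin{lemma}[Separator Lemma]\label{lem:sep}
Let $G$ be a connected $K_r$-minor-free graph with positive vertex costs and lengths, let $\pi$ be a probability measure on $V$, and let $\eta\in(0,1]$. In polynomial time one can find a nonempty set $T\subseteq V$ and a set $X\subseteq V\setminus T$ such that
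\begin{enumerate}
\item[(a)] every component of $G-T-X$ has $\pi$-measure at most $1/2$;
\item[(b)] $|T|=O(ar^3/\eta^2)$;
\item[(c)] $\sum_{v\in X}\cost(v)\,d(v,T)\le\eta\vol(V)$, where $d(v,T):=\min_{t\in T}d(v,t)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:decomp}
For any positive lengths $\ell$, one can construct in polynomial time a decomposition of width $O(ar^3\eps^{-2}\log^3n)$ with
$\sum_u\load(u)\ell(u)\le\frac{\eps}{9}\vol(V)$.
\end{lemma}

\begin{proof}
Let $h:=1+\lceil\log_{3/2}|E|\rceil$ and $\eta:=\eps/(20h)$. We build the tree from the top down. For a node $p$, let $H^-$ be the history of its parent (empty at the root), and let $W_p:=\vol(V_p\setminus H^-)$. If $|E_p|=1$, then $p$ is a leaf and we set $T_p:=V_p\setminus H^-$.

Otherwise, weigh each vertex by its degree in $G_p$, so that the total weight is $2|E_p|$. Starting with the graph $G_p-H^-$, perform two rounds. In each round, apply Lemma~\ref{lem:sep} to every component of weight greater than $|E_p|/2$, with $\pi$ proportional to the weights, and remove the sets $T$ and $X$ it returns. A round treats at most three components, and these are disjoint. After both rounds every component has weight at most $|E_p|/2$. Let $T_p$ be the union of the sets $T$ returned.

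For each remaining component, put all edges of $E_p$ incident to it in one group. Every other edge forms a group by itself. All groups have size at most $|E_p|/2$, so they can be divided into two nonempty classes of size at most $\frac23|E_p|$. These classes are the edge sets of the children $p',p''$. The tree therefore has at most $h$ levels, and the width bound follows from~(b).

A vertex of a remaining component has all its edges in one child. Hence each $v\in X_p$ lies in one of the sets $X$ returned. Let $Q_{p,v}$ be a shortest path from $v$ to the corresponding set $T$, inside the component to which the lemma was applied. By~(c),
\[
  \sum_{v\in X_p}\cost(v)\,\ell(Q_{p,v})\le2\eta W_p .
\]
Since $v\in Q_{p,v}$, this also gives $W_{p'}+W_{p''}\le W_p+\vol(X_p)\le(1+2\eta)W_p$. Summing over levels,
\[
 \sum_u\load(u)\ell(u)\le\sum_{i=0}^{h-1}2\eta(1+2\eta)^i\vol(V)\le(e^{\eps/10}-1)\vol(V)\le\frac\eps9\vol(V).\qedhere
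\]
\end{proof}

\section{The Structure Theorem}

\begin{theorem}\label{thm:structure}
In polynomial time one can compute a list of decompositions of $G$, each of width $O(ar^3\eps^{-2}\log^3n)$, such that for every $X\subseteq V$ some decomposition in the list has $\load(X)\le\eps\cost(X)$.
\end{theorem}

\subsection{The Reweighting Procedure}

Start with weights $w(u)=1$ for all $u$. In round $i$, apply Lemma~\ref{lem:decomp} with the lengths $\ell(u)=w(u)/\cost(u)$, and add the resulting decomposition to the list. Using its loads, set
\[
  \lambda_i(u):=\frac{\load(u)}{\cost(u)},\qquad
  \alpha_i:=\frac1{\max\{\eps,\ \max_u\lambda_i(u)\}},\qquad
  w(u)\leftarrow w(u)\big(1+\alpha_i\lambda_i(u)\big).
\]
Stop as soon as $A:=\sum_i\alpha_i$ is at least $(2/\eps)\log_2n$.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Lemma~\ref{lem:decomp} says that $\sum_uw(u)\lambda_i(u)\le\frac\eps9w(V)$ at the start of round $i$. Hence $w(V)\le ne^{\eps A/9}$ after every round. Since $1+x\ge2^x$ on $[0,1]$, each vertex $u$ satisfies
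\begin{equation}\label{eq:mw}
  \sum_i\alpha_i\lambda_i(u)\le\log_2w(u)\le\log_2n+\frac{\eps A}6 .
\end{equation}
We always have $A\le(2\log_2n+1)/\eps$, so the right side is $O(\log n)$. In each round either $\alpha_i=1/\eps$, or $\alpha_i\lambda_i(u)=1$ for some $u$. The procedure therefore stops after $O(n\log n)$ rounds. The numbers $\alpha_i\lambda_i(u)$ have polynomial bit length regardless of $w$, so the total time is polynomial.

At termination the right side of~\eqref{eq:mw} is at most $\eps A$. Multiply by $\cost(u)/A$ and sum over $u\in X$. This shows that the average of $\load(X)$ over the list, with weights $\alpha_i/A$, is at most $\eps\cost(X)$.
\end{proof}

\subsection{The Subprocedure {\sc Separate}}\label{sec:separate}

We now prove Lemma~\ref{lem:sep}. In the rest of this section, $G$ is the graph of that lemma. Set
\[
  W:=\vol(V),\qquad L:=\frac{2r}\eta,\qquad\theta:=\frac1{91rL^2},\qquad\omega(u):=\frac{\vol(u)}W+\pi(u).
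\]
Note that $\omega(V)=2$. We first state three lemmas, whose proofs are in \S\ref{sec:remaining}.

\begin{lemma}[Portals]\label{lem:portals}
In polynomial time one can find a nonempty set $T$ with $|T|\le36a/\theta$ such that, writing $\rho(v):=d(v,T)$,
\[
  \omega\big(B^+(v,R)\setminus T\big)<\theta\qquad\text{for all }v\text{ and all }0\le R<\rho(v)/2 .
\]
\end{lemma}

This is the set $T$ we return, and it satisfies~(b). For $u\notin T$, define
\[
  \price(u):=\cost(u)\rho(u),\qquad z(u):=\ell(u)/\rho(u).
\]
Then $0<z(u)\le1$ and $\price(u)z(u)=\vol(u)$. Condition~(c) asks that $\price(X)\le\eta W$.

\begin{lemma}[Shields]\label{lem:shield}
For each $v\notin T$ one can find in polynomial time sets $S_v\subseteq M_v\subseteq V\setminus T$ such that
\begin{enumerate}
\item[(i)] $M_v\supseteq B^+(v,\rho(v)/4)\setminus T$;
\item[(ii)] all neighbors of a vertex in $M_v\setminus S_v$ lie in $M_v\cup T$;
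\item[(iii)] $\pi(M_v)\le\theta$ and $\price(S_v)\le7\theta W$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Covering]\label{lem:cover}
Every path $P$ in $G-T$ is covered by at most $6z(P)+1$ of the sets $M_v$, and these can be found in polynomial time.
\end{lemma}

\subsubsection{Steps of the Subprocedure}

The subprocedure maintains a set $Y$, a family of \emph{branch sets} $C_1,\dots,C_j$, and for each branch set a \emph{guard} $\Gamma_i\subseteq C_i$. Initially $Y=\emptyset$ and $j=0$. At all times
\[
  X:=Y\cup\Gamma_1\cup\dots\cup\Gamma_j .
\]
If every component of $G-T-X$ has measure at most $1/2$, the subprocedure returns $X$. Otherwise let $U$ be the unique component with $\pi(U)>1/2$, and perform the following iteration.

First discard every branch set that has no neighbor in $U$, together with its guard. The set $U$ is still a component of $G-T-X$.

For each remaining $i$, let $A_i:=N(C_i)\cap U$. For $u\in U$, let $D_i(u)$ be the least $z$-length of a path in $G[U]$ from $A_i$ to $u$, counting both ends. A threshold $\tau_i\in[0,L)$ divides $U$ into three sets:
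\[
 I_i:=\{u:D_i(u)\le\tau_i\},\quad
 \Lambda_i:=\{u:D_i(u)-z(u)\le\tau_i<D_i(u)\},\quad
 O_i:=U\setminus(I_i\cup\Lambda_i).
\]
No edge joins $I_i$ to $O_i$, and $A_i\subseteq I_i\cup\Lambda_i$. A uniformly random threshold puts $u$ in $\Lambda_i$ with probability at most $z(u)/L$. By trying the polynomially many distinct outcomes, we choose $\tau_i$ with
\begin{equation}\label{eq:layer}
  \price(\Lambda_i)\le W/L .
\end{equation}
Now apply the first of these rules that is applicable.

\begin{description}
\item[Grow.] If $\pi(O_i)>1/2$ for some $i$, replace $C_i$ by $C_i\cup I_i\cup\Lambda_i$, and replace $\Gamma_i$ by $\Lambda_i$.

\item[Cut.] If $\pi(O_i)\ge1/(2r)$ for some $i$, add $\Lambda_i$ to $Y$.

\item[Add.] Otherwise choose $x\in U\setminus\bigcup_iO_i$. For each $i$, take a path in $G[U]$ from $A_i$ to $x$ of $z$-length $D_i(x)\le L+1$. If $j=0$, take the one-vertex path $x$. Cover these paths using Lemma~\ref{lem:cover}. Let $M$ be the union of the sets $M_v$ used, and let $S$ be the union of the corresponding sets $S_v$. Create a new branch set $C$, namely the component of $G[U\cap M]$ containing $x$, with guard $C\cap S$.
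\end{description}

\subsubsection{Properties}

\begin{lemma}\label{lem:inv}
The branch sets are always disjoint, connected, and pairwise adjacent, and each guard has price at most $W/L$. At the start of each iteration they are disjoint from $U$. Each iteration either is the last one or replaces $U$ by a proper subset.
\end{lemma}

\begin{proof}
We use induction on the iterations. Since $G$ is $K_r$-minor-free, the first assertion implies $j\le r-1$. Let $U'$ denote the component of measure greater than $1/2$ after the iteration, if there is one.

\emph{Grow.} Each vertex of $I_i\cup\Lambda_i$ is joined to $A_i$ by a shortest path whose earlier vertices lie in $I_i$. So the enlarged branch set is connected. Its guard satisfies~\eqref{eq:layer}. The old guard lies in the old $C_i$, which has no neighbor in $O_i$. Therefore $O_i$ is a union of components of the new graph $G-T-X$. As $\pi(O_i)>1/2$, we get $U'\subseteq O_i$. This set avoids all branch sets, and it is a proper subset of $U$ because $A_i\neq\emptyset$.

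\emph{Cut.} Here $X$ only grows, so $U'$ lies in $I_i$ or in $O_i$. The first rule did not apply, so $\pi(O_i)\le1/2$ and $U'\subseteq I_i$. In particular
\begin{equation}\label{eq:drop}
 \pi(U')\le\pi(U)-1/(2r).
\end{equation}

\emph{Add.} The vertex $x$ exists because $\sum_i\pi(O_i)<1/2<\pi(U)$. The set $C$ contains all the chosen paths, so it is adjacent to every other branch set. We used at most $r(6L+7)\le13rL$ sets $M_v$. By Lemma~\ref{lem:shield}(iii),
\[
  \price(S)\le91rL\theta W=W/L\qquad\text{and}\qquad\pi(C)\le13rL\theta\le1/2 .
\]
By Lemma~\ref{lem:shield}(ii), a vertex of $C\setminus S$ has all its neighbors from $U$ in $M$, and hence in $C$. Again $X$ only grows, so $U'$ lies in $C$ or in $U\setminus C$. The bound on $\pi(C)$ forces $U'\subseteq U\setminus C$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sep}]
By Lemma~\ref{lem:inv} there are at most $n$ iterations, and~(a) is the stopping condition. By~\eqref{eq:drop}, the rule Cut is applied at most $r$ times, so $\price(Y)\le rW/L$. There are fewer than $r$ guards. Hence $\price(X)\le2rW/L=\eta W$, which is~(c).
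\end{proof}

\subsection{The Remaining Proofs}\label{sec:remaining}

\begin{proof}[Proof of Lemma~\ref{lem:portals}]
Let $T_0:=\{u:\omega(u)>\theta/(8a)\}$, so that $|T_0|\le16a/\theta$. Let $\omega'$ agree with $\omega$ outside $T_0$ and vanish on $T_0$. If $\omega'(V)<\theta$, then $T_0\ne\emptyset$ and we take $T=T_0$.

Otherwise let $R(v)$ be the least $R$ with $\omega'(B^+(v,R))\ge\theta$. Since $\omega'(v)<\theta$, we have $R(v)\ge\ell(v)$. Scan the vertices in nondecreasing order of $R(v)$, and select $v$ if $B(v,R(v))$ is disjoint from the balls of the vertices already selected. Let $T$ consist of $T_0$ and the selected vertices.

The ball of any vertex $v$ meets the ball of a selected vertex $v'$ with $R(v')\le R(v)$. Thus $\rho(v)\le2R(v)$. Every $R<\rho(v)/2$ is therefore less than $R(v)$, which gives the required inequality.

It remains to count the selected balls $B_1,\dots,B_m$. They are disjoint and connected, and
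\begin{equation}\label{eq:count}
  m\theta\le\sum_i\omega'(B_i)+\sum_i\omega'(N(B_i))\le2+\sum_i\omega'(N(B_i)).
\end{equation}
For $J\subseteq\{1,\dots,m\}$, form a bipartite graph as follows. One side has a node for each ball $B_i$ with $i\in J$, and the other side consists of the vertices outside these balls. Join $B_i$ to $u$ if $u\in N(B_i)$, and give this edge weight $\omega'(u)$.

This graph is a minor of $G$, so by Theorem~\ref{thm:sparse} it has an orientation with out-degrees at most $a$. The edges directed out of vertices weigh at most $a\,\omega'(V)\le2a$ in total. Those directed out of balls weigh at most $ma\cdot\theta/(8a)=m\theta/8$.

Now choose $J$ uniformly at random. A pair $(B_i,u)$ with $u\in N(B_i)$ is an edge with probability at least $1/4$, since $u$ lies in at most one ball and that ball is not $B_i$. Hence $\sum_i\omega'(N(B_i))\le8a+m\theta/2$. With~\eqref{eq:count} this gives $m\le(4+16a)/\theta\le20a/\theta$.
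\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shield}]
For $R\in[\rho(v)/4,\rho(v)/2)$, let $M_v:=B^+(v,R)\setminus T$ and $S_v:=M_v\setminus B(v,R)$. Properties~(i) and~(ii) hold for every such $R$, and $\pi(M_v)<\theta$ by Lemma~\ref{lem:portals}.

Choose $R$ uniformly at random. A vertex $u$ lies in $S_v$ only if $d(v,u)-\ell(u)\le R<d(v,u)$. This has probability at most $\min\{1,4\ell(u)/\rho(v)\}$. When it happens,
\[
 \rho(u)\le d(u,v)+\rho(v)\le\ell(u)+\tfrac32\rho(v).
\]
So $u$ contributes at most $\cost(u)(\ell(u)+6\ell(u))=7\vol(u)$ to the expected price of $S_v$. All vertices that can occur lie in the largest of the nested sets $M_v$, whose volume is less than $\theta W$ by Lemma~\ref{lem:portals}. Hence one of the polynomially many distinct outcomes has $\price(S_v)\le7\theta W$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Let $v$ be the first vertex of $P$. Let $P'$ be the shortest prefix with $\ell(P')>\rho(v)/4$, or all of $P$ if there is no such prefix. Every $u\in P'$ has $d(v,u)-\ell(u)\le\rho(v)/4$. Thus $u\in M_v$, and $\rho(u)\le\ell(P')+\frac54\rho(v)$. If $\ell(P')>\rho(v)/4$, it follows that
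\[
  z(P')\ge\frac{\ell(P')}{\ell(P')+\frac54\rho(v)}>\frac16 .
\]
Remove $P'$ and repeat. Every prefix except possibly the last has $z$-length greater than $1/6$.
\end{proof}

\section{Finding a Sparse Cut via LPs}

The algorithm solves and rounds one linear program for each decomposition of Theorem~\ref{thm:structure}, and returns the sparsest set found. For the analysis, fix a decomposition with $\load(X^*)\le\eps\cost(X^*)$, and let $k$ be its width.

\subsection{Notation}

Order the two children of each node arbitrarily. For $v\in V_p$, let $b(p,v)$ be the leftmost leaf in the subtree of $p$ whose edge contains $v$. When $p$ is the root, we write $b(v)$. Suppose each leaf $b$ is given a labeling $\psi_b$ of $H_b$. Define
\begin{align*}
 K&:=\sum_v\cost(v)\,\mathbf 1[\psi_{b(v)}(v)=*]
   +\sum_p\sum_{v\in X_p}\ \sum_{p'\text{ child of }p}\cost(v)\,
     \sep\big(\psi_{b(p',v)}(v),\ \psi_{b(p',v)}(t_p(v))\big),\\
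 \Psi&:=\sum_{\{s,t\}}\demand(s,t)\,\sep\big(\psi_{b(s)}(s),\ \psi_{b(t)}(t)\big).
\end{align*}
These will bound the cost and the demand of our output. Each term of $K$ depends on the labeling of a single leaf.

\subsection{Variables and Constraints}

For each node $p$ and each labeling $\psi$ of $H_p$, there is a variable $x_p(\psi)\ge0$. For each unordered pair of leaves $b,b'$, possibly equal, and each labeling $\psi$ of $H_b\cup H_{b'}$, there is a variable $x_{bb'}(\psi)\ge0$.

\textbf{Consistency.} For each child $p'$ of a node $p$, and for all leaves $b,b'$, we require
\begin{equation}\label{eq:cons}
  x_p(\psi)=\sum_{\psi'\text{ extends }\psi}x_{p'}(\psi'),\qquad
  x_b(\psi)=\sum_{\psi'\text{ extends }\psi}x_{bb'}(\psi').
\end{equation}
Thus all the vectors $x_p$ and $x_{bb'}$ have the same total mass, which we call $Z$.

\textbf{Edges.} We set $x_b(\psi)=0$ if $\psi$ gives two different colors to the ends of the edge at leaf $b$.

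\textbf{The Demand and the Objective.} Let $y(s,t):=\sum_\psi x_{b(s)b(t)}(\psi)\sep(\psi(s),\psi(t))$. We require
\begin{equation}\label{eq:dem}
  \sum_{\{s,t\}}\demand(s,t)\,y(s,t)=1 .
\end{equation}
The objective is to minimize the linear function obtained from $K$ by replacing each term $f(\psi_b)$ with $\sum_\psi x_b(\psi)f(\psi)$. Let $\LP$ denote the optimal value. The program has size $(q+1)^{2k}\,\mathrm{poly}(n)$.

\begin{lemma}\label{lem:feas}
The program is feasible, and $\LP\le(1+\eps)(1+2\eps)\Phi^*$.
\end{lemma}

\begin{proof}
In each vector $x_p$ and $x_{bb'}$, put mass $1/\Delta^*$ on the restriction of $\varphi^*$ and zero elsewhere. All constraints hold. Applying~\eqref{eq:path} to the links, the objective is at most $(\cost(X^*)+2\load(X^*))/\Delta^*$. Now use~\eqref{eq:colors} and the choice of the decomposition.
\end{proof}

\subsection{Rounding the LP}

Take an optimal solution. By~\eqref{eq:dem} we have $Z>0$. At the root $p$, draw a labeling $\psi_p$ from the distribution $x_p/Z$. Given $\psi_p$ at any node $p$, draw a labeling independently for each child $p'$, choosing an extension $\psi'$ of $\psi_p$ with probability $x_{p'}(\psi')/x_p(\psi_p)$. By~\eqref{eq:cons} and induction, each $\psi_p$ has distribution $x_p/Z$. In particular
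\begin{equation}\label{eq:EK}
  \E[K]=\LP/Z .
\end{equation}

If all leaves whose edges contain $v$ give $v$ the same color, let $\varphi(v)$ be that color. Otherwise let $\varphi(v)=*$. The output is $X:=\varphi^{-1}(*)$.

\begin{lemma}\label{lem:est}
In every outcome, $\cost(X)\le K$ and $\demand(X)\ge\Psi$.
\end{lemma}

\begin{proof}
The edge constraints make $\varphi$ proper, and $\varphi(v)$ is either $\psi_{b(v)}(v)$ or $*$. So the second inequality follows from~\eqref{eq:path}.

For the first, suppose that all terms of $K$ associated with a vertex $v$ vanish. We show that $v\notin X$. We claim that, for each node $p$ with $v\in V_p$, all leaves below $p$ whose edges contain $v$ give $v$ the same label. Argue by induction from the leaves up. The claim is immediate if $v$ occurs in only one child of $p$, or if $v\in H_p$. Otherwise $v\in X_p$. For each child $p'$, the leaf $b(p',v)$ then gives $v$ the color $\psi_p(t_p(v))$, and the claim follows. At the root, the common label is $\psi_{b(v)}(v)$, which is not $*$.
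\end{proof}

\begin{lemma}\label{lem:half}
$\E[\Psi]\ge1/(2Z)$.
\end{lemma}

\begin{proof}
Fix a pair $\{s,t\}$. Let $b=b(s)$ and $b'=b(t)$, and let $p$ be their lowest common ancestor. Condition on $\psi_p=\psi$. For each color $i$, let $\sigma_i$ and $\sigma'_i$ be the conditional probabilities that $\psi_b(s)=i$ and that $\psi_{b'}(t)=i$. Put $\mu:=\max_i(\sigma_i+\sigma'_i)$.

The two labels are conditionally independent; if $b=b'$, they are determined by $\psi$. So they are the same color with probability
\[
  \sum_i\sigma_i\sigma'_i\le\frac14\sum_i(\sigma_i+\sigma'_i)^2\le\frac\mu2 .
\]
The conditional expectation of $\sep(\psi_b(s),\psi_{b'}(t))$ is thus at least $(2-\mu)/2$.

Next consider the distribution $x_{bb'}/Z$, conditioned on extending $\psi$. By~\eqref{eq:cons}, the labels of $s$ and $t$ have the same marginals $\sigma$ and $\sigma'$ under it. Both labels equal the maximizing color with probability at least $\mu-1$, so the expectation of $\sep$ under this distribution is at most $2-\mu$.

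The restriction to $H_p$ has distribution $x_p/Z$ in both experiments. Averaging over $\psi$ gives $\E[\sep(\psi_b(s),\psi_{b'}(t))]\ge y(s,t)/(2Z)$. Multiply by the demands, sum, and use~\eqref{eq:dem}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\LP>0$, since otherwise some outcome has $K=0<\Psi$, which contradicts $\Phi^*>0$. Let $\lambda:=2(1+\eps)\LP$. By~\eqref{eq:EK} and Lemma~\ref{lem:half}, $\E[K-\lambda\Psi]<0$.

Fix the labelings $\psi_p$ one at a time from the top down, each time choosing a value of positive probability that does not increase the conditional expectation of $K-\lambda\Psi$. Every term depends on at most two leaves, so these expectations can be computed in time polynomial in the size of the program. The final outcome has $K<\lambda\Psi$, and in particular $\Psi>0$. By Lemmas~\ref{lem:est} and~\ref{lem:feas}, the set $X$ has sparsity at most $2(1+\eps)^2(1+2\eps)\Phi^*$.

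Rescaling $\eps$ by a constant gives the stated ratio. The running time is $(q+1)^{O(k)}$ times a polynomial in the input length, where $k=O(ar^3\eps^{-2}\log^3n)$.
\end{proof}

\section{Excluding an Induced Minor}

We prove Theorem~\ref{thm:hard}. Assuming the UGC, both of the following problems are NP-hard for every $\delta>0$.
\begin{itemize}
\item \cite{GTW13}: Given an edge-cost instance $G_0$ of treewidth at most $\kappa=\kappa(\delta)$, distinguish optimal sparsity at most $1$ (yes) from optimal sparsity at least $2-\delta$ (no). This is their gap instance with the costs rescaled.
\item \cite{BK09}: Given a graph $\Gamma$ on $N$ vertices, distinguish the case that it has two disjoint independent sets $V_1,V_2$, each of size at least $(1/2-\delta)N$ (yes), from the case that it has no independent set of size at least $\delta N$ (no).
\end{itemize}
Map a SAT formula to both problems, so that the two answers agree. Let $M$ be a maximal matching of $\Gamma$. The unmatched vertices are independent, so we may assume there are fewer than $\delta N$ of them; otherwise the answer is known to be yes.

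\paragraph{The construction.}
Replace each edge $e=fg$ of $G_0$, of cost $c_e$, by the following gadget.
\begin{itemize}
\item For each $w\in V(\Gamma)$, create vertices $f_w,g_w$ of cost $c_e/N$ and a vertex $t_w$ of cost $2c_e/N$.
\item Make $f$ together with all the $f_w$ a clique, and $g$ together with all the $g_w$ a clique.
\item Whenever $v$ and $w$ are adjacent in $\Gamma$, join $t_v$ to $f_w$ and to $g_w$.
\item For each $uv\in M$, put an \emph{inner} demand of $c_e/(2N)$ between $t_u$ and $t_v$.
\end{itemize}
Keep the demands of $G_0$, and give each vertex $f$ of $G_0$ the cost $\sum_{e\ni f}c_e$. Deleting all neighbors of $f$ costs the same as deleting $f$ and separates at least the same pairs. So we need only consider sets $X$ that contain no vertex of $G_0$.

\begin{lemma}
The graph constructed has no $K_{t,t}$ induced minor for $t=\kappa+4$.
\end{lemma}

\begin{proof}
Take a tree decomposition of $G_0$ of width $\kappa$. For each gadget, attach a bag consisting of its two cliques to a bag containing $f$ and $g$. To this new bag attach, for each $v$, a bag consisting of the two cliques and $t_v$. No bag contains an independent set of size $t$.

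The rest is standard (see~\cite{DMS24}). In an induced $K_{t,t}$ minor, the bags meeting a branch set form a subtree. If the $t$ subtrees on one side intersect pairwise, they share a node. Otherwise two of them are disjoint, and all $t$ subtrees on the other side contain the path between those two. In either case some bag meets $t$ pairwise nonadjacent branch sets, a contradiction.
\end{proof}

\begin{lemma}
In the yes case, $\Phi^*\le4/5+O(\delta)$.
\end{lemma}

\begin{proof}
Let $F$ be the edge set of a cut of $G_0$ with sparsity at most $1$. In the gadget of each $e\in F$, delete $f_w$ for $w\in V_1$, delete $g_w$ for $w\in V_2$, and delete $f_w,g_w,t_w$ for every other $w$. This costs at most $(1+6\delta)c_e$.

Afterwards, $t_v$ has neighbors only in the clique of $f$ if $v\in V_1$, and only in the clique of $g$ if $v\in V_2$. So $f$ and $g$ are disconnected in the gadget, and the two sides of the cut are separated. Every edge of $M$ either joins $V_1$ to $V_2$ or has an end outside both sets. Hence all inner demands of these gadgets are separated too. The total demand separated is at least $\cost(F)+\frac{1-\delta}4\cost(F)$.
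\end{proof}

\begin{lemma}
In the no case, $\Phi^*\ge2-O(\delta)$.
\end{lemma}

\begin{proof}
Let $X$ contain no vertex of $G_0$. Let $X_e$ be its part in the gadget of $e$, and let $F$ be the set of edges $e=fg$ for which $X_e$ separates $f$ from $g$ within the gadget. Fix a gadget, and define
\[
  P:=\{v:t_v\in X\},\qquad Y:=\{w:f_w,g_w\in X\}.
\]
If $uv\in M$ has no end in $P\cup Y$, then each of $t_u,t_v$ is still connected to $f$ or to $g$ in the gadget.

If $e\notin F$, such a pair is not separated. So the inner demand separated is at most $c_e(|P|+|Y|)/(2N)\le\cost(X_e)/2$.

Now let $e\in F$. Let $J$ be the set of $v$ such that $f_v\notin X$ and $t_v$ is still connected to $g$ in the gadget. Two adjacent members $v,v'$ of $J$ would connect $f$ to $g$ through $f_v$ and $t_{v'}$. Thus $J$ is independent, and $|J|<\delta N$.

Suppose that $uv\in M$ has no end in $P\cup Y$ and that $t_u,t_v$ are separated, say with $t_u$ connected to $f$ and $t_v$ to $g$. Then $g_v\in X$, so $f_v\notin X$ and $v\in J$. Hence at most $|P|+|Y|+\delta N$ inner pairs are separated.

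On the other hand, if $w$ is matched to a vertex outside $P$, then $f_w\in X$ or $g_w\in X$. So $X$ contains at least $(1-\delta)N-|P|+|Y|$ clique vertices of the gadget. Adding the cost of the vertices $t_v$ with $v\in P$,
\[
  \cost(X_e)\ge c_e\Big(1-\delta+\frac{|P|+|Y|}N\Big).
\]
The inner demand separated is therefore at most $\frac12\big(\cost(X_e)-(1-2\delta)c_e\big)$.

Every demand of $G_0$ separated by $X$ is separated by removing $F$ from $G_0$. By Proposition~\ref{prop:edges}, these demands total at most $\cost(F)/(2-\delta)$. Since $\cost(F)\le\cost(X)/(1-\delta)$,
\[
  \demand(X)\le\frac{\cost(X)}2+\Big(\frac1{2-\delta}-\frac{1-2\delta}2\Big)\cost(F)\le\Big(\frac12+O(\delta)\Big)\cost(X).\qedhere
\]
\end{proof}

The ratio between the two cases is $5/2-O(\delta)$, which proves Theorem~\ref{thm:hard}.

\section{Concluding Remarks}

Two questions remain open here. The first is whether Theorem~\ref{thm:main} holds with polynomial running time for fixed $r$ and $\eps$. Smaller separators would not suffice for our rounding, which remembers the portals of all $\Theta(\log n)$ levels. The second is whether a ratio below $2$ is possible for each fixed $r$, and in particular for planar graphs. The hardness result of~\cite{GTW13} lets the treewidth grow as the ratio approaches $2$, so it does not rule this out. It would also be interesting to know whether every class excluding an induced minor admits some constant ratio in quasipolynomial time.

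\appendix
\section{Missing Proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:prep}]
Let $V_0$ be the set of vertices of cost zero. If $\demand(V_0)>0$, then $V_0$ is optimal. Otherwise each pair with positive demand lies inside one component of $G-V_0$. Adding $V_0$ to a set never increases its sparsity, and $X\subseteq V\setminus V_0$ has the same cost and demand in $G-V_0$ as $X\cup V_0$ has in $G$. So we may pass to $G-V_0$. Its isolated vertices carry no demand and can be dropped. A set that separates positive demand is now nonempty, and so has positive cost.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:edges}]
Let $U_1,\dots,U_m$ be the components of $G-F$. The cuts $(U_i,V\setminus U_i)$ have total cost at most $2\cost(F)$ and separate total demand $2D$. So one of them has sparsity at most $\cost(F)/D$.

For the reduction, subdivide each edge by a vertex with the cost of that edge. Give each original vertex the total cost of its incident edges. For $r\ge4$ the new graph is still $K_r$-minor-free. Each cut of the original graph gives a vertex set with the same cost that separates at least the same pairs. Conversely, given a vertex set, replace each original vertex in it by the adjacent subdivision vertices. The cost does not increase, and separated pairs stay separated. The result corresponds to an edge set $F$, to which the first part applies.
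\end{proof}

\end{document}
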